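# A short proof that small abelian subgroups control $p$-fusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson, Grodal and Henke proved that two saturated fusion systems $\mathcal G\le\mathcal F$ on the same finite $p$-group are equal if they agree on elementary abelian subgroups (for $p=2$, on abelian subgroups of exponent at most $4$). They deduced that, for odd $p$, an $F$-isomorphism in mod $p$ cohomology forces a subgroup of index prime to $p$ to control $p$-fusion. We prove the first theorem in about a page, for all primes at once, using only the definition of saturation, Sylow's theorem and first properties of $p$-groups. We also include the deduction of the second.

## 1. Introduction

Throughout, $p$ is a prime and all groups are finite. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Call a group **small** if it is abelian of exponent dividing $q$. We prove the two main theorems of [BGH], keeping their lettering.

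**Theorem A.** *Let $p$ be odd and let $H\le G$ have index prime to $p$. Suppose that for every $x\in \mathrm H^*(H;\mathbb F_p)$ some power $x^{p^m}$ is the restriction of a class in $\mathrm H^*(G;\mathbb F_p)$. Then $H$ controls $p$-fusion in $G$.*

**Theorem B.** *Let $\mathcal G\le\mathcal F$ be saturated fusion systems on the same $p$-group $S$. If $\operatorname{Hom}_{\mathcal G}(A,B)=\operatorname{Hom}_{\mathcal F}(A,B)$ for all small $A,B\le S$, then $\mathcal G=\mathcal F$.*

### Previous work

Quillen [Q1] proved Theorem A when $H$ is a Sylow $p$-subgroup. Mislin [M] proved its conclusion, at all primes, when restriction is an isomorphism. By another result of Quillen [Q2, Prop. 10.9], Theorem A follows from Theorem B.

The simplest proof of Theorem B that I know of is the original one [BGH, §2]. It uses:

- Alperin's fusion theorem;
- Thompson's critical subgroup theorem, its exponent $p$ refinement, a separate argument for $p=2$, and Thompson's $A\times B$ lemma [BGH, 2.1–2.2];
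- a three-step Main Lemma based on strongly $p$-embedded subgroups, together with two auxiliary lemmas on fusion systems [BGH, 2.3–2.5].

The later refinements by Henke and Liao [HL] and by Wang, Xu and Zhang [WXZ] both quote Theorem 2.1 and Main Lemma 2.4 of [BGH].

### What is new

The new contribution is the proof of Theorem B in §§3–4, which uses none of the results just listed.

We keep the general plan of [BGH]: argue by downward induction on $P\le S$, using a small subgroup $A\trianglelefteq P$ whose centralizer in $\operatorname{Aut}_{\mathcal F}(P)$ lies in $\operatorname{Aut}_S(P)$. We also use their observation on extending a map from a normal subgroup, which appears as a one-line computation in Step 2 below.

Most of the work in their Main Lemma goes into finding a conjugate of $A$ whose centralizer in $S$ lies in $P$, and showing that this conjugate is receptive. We reverse the order. We first adjust a maximal counterexample $\varphi$ so that $\varphi(A)$ is receptive in $\mathcal G$. The inclusion $C_S(\varphi(A))\le\varphi(P)$ is then automatic, because otherwise $\varphi^{-1}$ would extend to a larger counterexample.

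For $A$ we take a maximal small normal subgroup of $P$. The fact that this works (Lemma 1) is not new. It follows from results of Alperin [A1] and Huppert [Hu, IV.5.12]; see also Blackburn [Bl]. We give a direct proof that uses none of these.

Section 5 deduces Theorem A. Where [BGH] cites Quillen's result, we include the standard norm argument for completeness.

## 2. Definitions

We follow [AKO, §I.2]. Maps are composed from right to left, and $c_g(x)=gxg^{-1}$. We write $\operatorname{Aut}_T(P)$ for the group of automorphisms of $P$ induced by $N_T(P)$.

A *fusion system* $\mathcal F$ on a $p$-group $S$ is a category whose objects are the subgroups of $S$ and whose morphisms are injective homomorphisms. It contains all maps induced by conjugation in $S$, and every morphism is an $\mathcal F$-isomorphism followed by an inclusion. We identify a morphism with the induced isomorphism onto its image. Thus $\mathcal F$ is closed under restrictions and inverses.

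For an $\mathcal F$-isomorphism $\theta\colon Q\to P$, put
$$N_\theta=\{s\in N_S(Q):\ \theta c_s\theta^{-1}\in\operatorname{Aut}_S(P)\}.$$
This is a subgroup containing $Q$.

- $P$ is *fully automized* if $\operatorname{Aut}_S(P)$ is a Sylow $p$-subgroup of $\operatorname{Aut}_{\mathcal F}(P)$.
- $P$ is *receptive* if every $\mathcal F$-isomorphism $\theta$ onto $P$ extends to an $\mathcal F$-morphism $N_\theta\to S$.
- $\mathcal F$ is *saturated* if every subgroup of $S$ is $\mathcal F$-isomorphic to a fully automized, receptive one.

This definition is equivalent to the one used in [BGH], by [AKO, Prop. I.2.5]. The direction we need is immediate: the Sylow and extension axioms make every fully normalized subgroup fully automized and receptive.

## 3. A lemma on $p$-groups

**Lemma 1.** *Let $A$ be maximal among the small normal subgroups of a $p$-group $P$. Then the automorphisms of $P$ that fix $A$ pointwise form a $p$-group.*

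*Proof.* Let $\sigma$ be such an automorphism, of order $n$ prime to $p$. We must show that $\sigma=1$. Put $\delta(x)=x^{-1}\sigma(x)$. If $\sigma$ fixes $\delta(x)$, then $x=\sigma^n(x)=x\,\delta(x)^n$. Hence
$$\delta(\delta(x))=1\ \Longrightarrow\ \delta(x)=1.\tag{1}$$

Let $N$ be the largest normal subgroup of $P$ fixed pointwise by $\sigma$, so that $A\le N$. For $x\in P$ and $u\in N$ we have $\sigma(x)u\sigma(x)^{-1}=\sigma(xux^{-1})=xux^{-1}$. So every $\delta(x)$ centralizes $N$.

Let $M/N$ be the group of central elements of order dividing $p$ in $P/N$, and put $D=C_M(N)$. Both $M$ and $D$ are normal in $P$ and $\sigma$-invariant, and $\delta(M)\subseteq D$. Commutators and $p$th powers of elements of $D$ lie in $N$, so they are central in $D$. For $a,b\in D$ it follows that $[b,a]^p=[b^p,a]=1$. Since $p$ divides $\binom q2$, we get
$$(ab)^q=a^qb^q[b,a]^{\binom q2}=a^qb^q.$$

Now let $x\in M$, and put $y=\delta(x)$ and $z=\delta(y)$. Then $y,z\in D$, and $z^q=y^{-q}\sigma(y^q)=1$ because $y^q\in N$. The $P$-conjugates of $z$ lie in $zN$ and centralize $N$, so they commute with each other and with $A$. Together with $A$ they therefore generate a small normal subgroup of $P$. By maximality $z\in A$, so $\delta(z)=1$. Applying (1) twice gives $\delta(x)=1$.

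Thus $\sigma$ fixes $M$ pointwise, and so $M=N$. A nontrivial $p$-group has a central element of order $p$, so $N=P$ and $\sigma=1$. ∎

## 4. Proof of Theorem B

Suppose that $\mathcal G\neq\mathcal F$. Choose an $\mathcal F$-morphism $\varphi\colon P\to S$ that is not in $\mathcal G$, with $|P|$ maximal.

We may assume that $P$ is fully automized and receptive in $\mathcal F$. Indeed, there is an $\mathcal F$-isomorphism $\chi\colon P'\to P$ where $P'$ has these properties, and $\chi$ and $\varphi\chi$ cannot both lie in $\mathcal G$.

Let $A$ be a maximal small normal subgroup of $P$. By Lemma 1 and Sylow's theorem, after replacing $A$ by its image under an element of $\operatorname{Aut}_{\mathcal F}(P)$, we have
$$C_{\operatorname{Aut}_{\mathcal F}(P)}(A)\le\operatorname{Aut}_S(P).\tag{2}$$

**Step 1.** *There is a $\mathcal G$-morphism $\alpha\colon P\to S$ such that $B=\alpha(A)$ is receptive in $\mathcal G$.*

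Take a $\mathcal G$-isomorphism $\rho\colon A\to B$ with $B$ fully automized and receptive in $\mathcal G$. By Sylow's theorem, after composing $\rho$ with an element of $\operatorname{Aut}_{\mathcal G}(B)$, we have $\rho\operatorname{Aut}_P(A)\rho^{-1}\le\operatorname{Aut}_S(B)$. Then $P\le N_\rho$, so $\rho$ extends to the required $\alpha$.

**Step 2.** *We may assume that $\varphi$ and $\alpha$ agree on $A$.*

The map $\theta=\alpha\varphi^{-1}\colon\varphi(A)\to B$ is an $\mathcal F$-isomorphism between small subgroups, so it lies in $\mathcal G$ by hypothesis. For $x\in P$ we have $\theta c_{\varphi(x)}\theta^{-1}=c_{\alpha(x)}$ on $B$, so $\varphi(P)\le N_\theta$. Hence $\theta$ extends to a $\mathcal G$-morphism $\beta\colon\varphi(P)\to S$. Replace $\varphi$ by $\beta\varphi$, which is again in $\mathcal F$ but not in $\mathcal G$.

Now put $R=\varphi(P)$, so that $B=\varphi(A)\trianglelefteq R$.

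**Step 3.** *We have $C_S(B)\le R$.*

Suppose that $s\in C_S(B)$ normalizes $R$. Then $\varphi^{-1}c_s\varphi$ fixes $A$ pointwise, so it lies in $\operatorname{Aut}_S(P)$ by (2). As $P$ is receptive in $\mathcal F$, the map $\varphi^{-1}\colon R\to P$ extends to an $\mathcal F$-morphism $R\langle s\rangle\to S$. This extension is not in $\mathcal G$, so $s\in R$ by the maximality of $|P|$. Thus $R$ is its own normalizer in the $p$-group $R\,C_S(B)$, which forces $R\,C_S(B)=R$.

**Conclusion.** For $x\in P$, the elements $\alpha(x)$ and $\varphi(x)$ induce the same automorphism of $B$, by Step 2. So $\alpha(P)\le R\,C_S(B)=R$, and comparing orders gives $\alpha(P)=R$. Now $\alpha^{-1}\varphi$ is an $\mathcal F$-automorphism of $P$ fixing $A$ pointwise. By (2) it lies in $\operatorname{Aut}_S(P)$, and hence in $\mathcal G$. Therefore $\varphi$ lies in $\mathcal G$, a contradiction. ∎

## 5. Proof of Theorem A

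### Fusion systems of groups

For a Sylow $p$-subgroup $S$ of $G$, let $\mathcal F_S(G)$ be the fusion system on $S$ whose morphisms are induced by conjugation in $G$. For $S\le H\le G$, the statement that $H$ *controls $p$-fusion* in $G$ means that $\mathcal F_S(H)=\mathcal F_S(G)$.

We recall why $\mathcal F_S(G)$ is saturated. Every subgroup of $S$ is $G$-conjugate to some $P\le S$ with $N_S(P)$ Sylow in $N_G(P)$, and such a $P$ is fully automized. If $\theta=c_g\colon Q\to P$ is an isomorphism, then $gN_\theta g^{-1}$ is a $p$-subgroup of $N_S(P)C_G(P)$. So some $t\in C_G(P)$ conjugates it into $N_S(P)$, and $c_{tg}\colon N_\theta\to S$ extends $\theta$.

### Two standard facts from cohomology

Let $p$ be odd and $k=\overline{\mathbb F}_p$. Write $\mathrm H^{\rm ev}(K)$ for the commutative ring of even-degree cohomology of a group $K$ with coefficients in $k$.

**(a)** If $E$ is an elementary abelian $p$-group and $V=E\otimes_{\mathbb F_p}k$, then $\mathrm H^*(E;k)\cong\Lambda(V^*)\otimes k[V]$, naturally in $E$. Here $k[V]$ is the ring of polynomial functions on $V$, with the linear forms in degree $2$. Killing the exterior generators and evaluating at $v\in V$ gives a ring homomorphism $\mathrm H^{\rm ev}(E)\to k$, written $f\mapsto f(v)$.

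**(b)** For $K\le H$ there is the Evens norm $\mathcal N_K^H\colon \mathrm H^{\rm ev}(K)\to \mathrm H^{\rm ev}(H)$, defined also on inhomogeneous classes ([E, §6.1], [Be, §4.1]). It sends $1$ to $1$ and is the identity if $K=H$. For $L\le H$ it satisfies the double coset formula
$$\operatorname{res}^H_L\mathcal N_K^H(f)=\prod_{h\in L\backslash H/K}\mathcal N_{L\cap hKh^{-1}}^{L}\big((c_h^{-1})^*f\big),$$
where $c_h^{-1}$ is regarded as a map $L\cap hKh^{-1}\to K$.

The next lemma is a form of Quillen's result; see also [A2]. The method of proof is that of [Q1] and [Be, §5.6].

**Lemma 2.** *Let $E\ne1$ be an elementary abelian $p$-subgroup of $H$. There are $x\in \mathrm H^{\rm ev}(H)$ and $v\in V$ such that an injective homomorphism $j\colon E\to H$ satisfies $(j^*x)(v)=0$ if and only if $j$ is conjugation by an element of $H$.*

*Proof.* Choose $v\in V$ whose coordinates in a basis of $E$ are linearly independent over $\mathbb F_p$. Then $\lambda(v)\neq0$ for every nonzero $\lambda\in\operatorname{Hom}(E,\mathbb F_p)$. It follows that $\gamma v\ne v$ for $1\ne\gamma\in\operatorname{Aut}(E)$.

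Let $e\in k[V]$ be the product of all these nonzero $\lambda$. Then $e(v)\neq0$, and $e$ restricts to $0$ on every proper subgroup of $E$. By interpolation, choose $f\in1+e\,k[V]$ with $f(v)=0$ and $f(\gamma v)=1$ for all $\gamma\neq1$. Put $x=\mathcal N_E^H(f)$.

Apply (b) with $K=E$ and $L=j(E)$. Since $f$ restricts to $1$ on proper subgroups of $E$, only the double cosets with $hEh^{-1}=L$ contribute. For these, put $\gamma_h=c_h^{-1}j\in\operatorname{Aut}(E)$, which depends only on the double coset $LhE=hE$. We obtain
$$(j^*x)(v)=\prod_h f(\gamma_hv).$$
This vanishes exactly when some $\gamma_h$ is the identity. ∎

*Proof of Theorem A.* Let $S$ be a Sylow $p$-subgroup of $H$, and hence of $G$. Let $1\ne E\le S$ be elementary abelian, and let $g\in G$ satisfy $gEg^{-1}\le S$. Write $i,j\colon E\to H$ for the inclusion and for $c_g$, respectively. Take $x$ and $v$ from Lemma 2.

The class $x$ is a $k$-linear combination of even-degree classes defined over $\mathbb F_p$, and the $p$th power map is additive on $\mathrm H^{\rm ev}(H)$. So, by hypothesis, some $x^{p^m}$ is restricted from $G$. Inner automorphisms of $G$ act trivially on its cohomology, so
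$$\big((j^*x)(v)\big)^{p^m}=\big((i^*x)(v)\big)^{p^m}=0.$$
By Lemma 2, $j$ is conjugation by an element of $H$. Thus $\mathcal F_S(H)$ and $\mathcal F_S(G)$ agree on small subgroups, and they are equal by Theorem B. ∎

## 6. Two refinements from the same proof

**Less saturation.** Saturation of $\mathcal G$ was used only to choose $B$ in Step 1. So Theorem B holds for any fusion system $\mathcal G\le\mathcal F$ on $S$ in which every *small* subgroup is isomorphic to a fully automized, receptive one.

**The Henke–Liao theorem.** Put $U(P)=[P,O^p(\operatorname{Aut}_{\mathcal F}(P))]$, a normal subgroup of $P$. The subgroups $U(P)$, for $P\le S$, generate the hyperfocal subgroup $\mathfrak{hyp}(\mathcal F)$. Henke and Liao [HL, Theorem A] showed that the hypothesis of Theorem B is needed only for small subgroups of $\mathfrak{hyp}(\mathcal F)$.

To recover this, choose $A$ in §4 maximal among the small normal subgroups of $P$ contained in $U(P)$. The proof of Lemma 1 applies unchanged to $\sigma\in\operatorname{Aut}_{\mathcal F}(P)$ of order prime to $p$, because $z$ and its conjugates lie in $U(P)$. So (2) can still be arranged. The hypothesis is used only in Step 2, for the subgroups $\varphi(A)\le U(\varphi(P))$ and $\alpha(A)\le U(\alpha(P))$. Both lie in $\mathfrak{hyp}(\mathcal F)$.
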